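\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}
\usepackage{thmtools,thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Irr}{\mathrm{Irr}}

\begin{document}

\title{Monotone distributions over the Boolean cube: sample complexity up to a constant factor, and a $(5/4)^n$ threshold for weak learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a distribution over $\{0,1\}^n$ \textbf{monotone} if its probabilities never decrease along the coordinatewise order. Rubinfeld and Vasilyan learn such a distribution to total variation distance $\epsilon$ from $2^{n-\Theta_\epsilon(n^{1/5})}$ samples. For every fixed $\epsilon\le 1/100$, we determine the optimal number of samples up to a constant factor. It is $\Theta_\epsilon(e^{nh(p)}/n^{3/2})$, where $h$ is the binary entropy in nats and $p=\frac12+\frac{\epsilon}{1+\epsilon^2}$.

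We also find the threshold for weak learning. With $b^n$ samples, the error can be kept bounded away from $1$ if $b>5/4$, and it cannot if $b<5/4$.

Both upper bounds come from one structural lemma, an edge-isoperimetric inequality for the entropy of a random function on the cube. The bounds concern samples only, and our learner is not computationally efficient.
\end{abstract}

\section{Introduction}

\subsection{Learning monotone distributions}

Without assumptions, the number of samples needed to learn a distribution is proportional to the size of its domain. An order constraint can reduce this number greatly. Monotone distributions over $[k]$ are learnable from $O(\log(k)/\epsilon^3)$ samples \cite{Bir87}, and there are analogous bounds for grids $[k]^n$ with long sides \cite{ADK15}. This paper is about grids with the shortest possible sides.

\begin{definition}
Write $x\preceq y$ if $x_i\le y_i$ for all $i$. A distribution $\rho$ over $\{0,1\}^n$ is \textbf{monotone} if $x\preceq y$ implies $\rho(x)\le\rho(y)$. Let $\NN(n,\epsilon)$ be the least number of samples from which some learner, for every monotone $\rho$, outputs a probability distribution $\hat\rho$ that satisfies $\dtv(\rho,\hat\rho)\le\epsilon$ with probability at least $2/3$.
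\end{definition}

The closest earlier work is that of Rubinfeld and Vasilyan \cite{RV20}, who proved
\[
\NN(n,\epsilon)\le 2^{\,n-\Theta_\epsilon(n^{1/5})}.
\]
They also derived the lower bound $\Omega(2^{0.15n})$ for small $\epsilon$ from a construction of Rubinfeld and Servedio \cite{RS09}. For the different task of testing monotonicity, Aliakbarpour et al.\ \cite{AGPRY19} gave a lower bound of $2^{(1-\Theta(\sqrt\epsilon)-o(1))n}$. Later work has studied conditional samples \cite{CCRSW25} and unate distributions \cite{LNQR26}. We know of no published improvement to the two bounds on $\NN(n,\epsilon)$.

We close the gap for small error, including the polynomial factor. Logarithms are natural, and $h(q)=-q\ln q-(1-q)\ln(1-q)$.

\begin{restatable}{theorem}{thmMain}
\label{thm:main}
Let $p_\epsilon=\frac12+\frac{\epsilon}{1+\epsilon^2}$. For every fixed $0<\epsilon\le1/100$,
\[
\NN(n,\epsilon)=\Theta_\epsilon\!\left(\frac{e^{\,n h(p_\epsilon)}}{n^{3/2}}\right).
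\]
The lower bound holds for every fixed $0<\epsilon<1$.
\end{restatable}

We have $h(p_\epsilon)=\ln2-2\epsilon^2+O(\epsilon^4)$, and $\NN$ is non-increasing in $\epsilon$. Hence for every fixed error the saving over $2^n$ is exponential in $n$.

\subsection{Weak learning of monotone distributions}

As $\epsilon$ approaches $1$, the exponent $h(p_\epsilon)$ tends to $0$. The true exponent does not, and we find its limit.

\begin{restatable}{theorem}{thmWeak}
\label{thm:weak}
For every fixed $0<\epsilon<1$ and all sufficiently large $n$,
\[
(5/4)^n\, e^{-O_\epsilon(\sqrt n)}\;\le\;\NN(n,\epsilon)\;\le\;(5/4)^n\exp\!\left(\frac{n}{\ln\frac1{1-\epsilon}}\right).
\]
\end{restatable}

So for every $b>5/4$, a learner with $b^n$ samples can achieve a constant overlap with $\rho$, while for $b<5/4$ no fixed error below $1$ is achievable. Since $e^{h(p_\epsilon)}<5/4$ for $\epsilon\ge2/3$, the formula of Theorem~\ref{thm:main} must fail for large $\epsilon$.

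\begin{remark}
Two questions remain open. First, we do not determine the exponent for a fixed $\epsilon$ between $1/100$ and $1$; the constant $1/100$ is not optimized. Second, the algorithm of \cite{RV20} runs in time $2^{n+o(n)}$. Our learner is obtained from the minimax theorem, and we claim no such time bound.
\end{remark}

\subsection{Technical overview}

\subsubsection{Structural results}

The analysis in \cite{RV20} builds on a lemma of Blais et al.\ \cite{BHST14} and approximates a single monotone distribution. We instead study a \emph{random} monotone distribution, through the region under its graph.

Let $\Omega=\{0,1\}^n\times(0,1]$, with the product of counting measure and Lebesgue measure. The \textbf{column} of $x$ is $\{x\}\times(0,1]$. Write $\|x\|$ for the Hamming weight, and $x\lessdot y$ if $x\preceq y$ and $\|y\|=\|x\|+1$. For a function $G$ on $\Omega$ and a finite set $S$, let $G(S)$ be the list of values of $G$ on $S$. Put
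\[
\psi(a,b)=a\ln(1+b/a)+b\ln(1+a/b).
\]

\begin{restatable}[Main Structural Lemma]{lemma}{lemMain}
\label{lem:main}
Let $G$ be a random element of a finite set of measurable functions $\Omega\to\{0,1\}$. Let $\omega_x=c\,w^{\|x\|}$ with $c,w>0$. Let $S_t$ be a Poisson process on $\Omega$, independent of $G$, with intensity $t\omega_x$ on the column of $x$. For $Q\subseteq\{0,1\}^n$, let $\HH_Q(t)$ be the average over $S_t$ of the entropy of $G(S_t\cap(Q\times(0,1]))$. Then
\[
\int_0^\infty\Big(\sum_x\HH_{\{x\}}(t)-\HH_{\{0,1\}^n}(t)\Big)\frac{dt}{t^2}
\;\ge\;\sum_{x\lessdot y}\psi(\omega_x,\omega_y)\int_0^1 I\big(G(x,u);G(y,u)\big)\,du .
\]
\end{restatable}

In words, if neighboring values of $G$ share information, then values at random points become dependent while these points are still sparse. Take $\omega\equiv1$, and let $G$ equal one random bit on the columns of a set $A$ and $0$ elsewhere. The lemma then says that $A$ spans at most $\frac12|A|\log_2|A|$ edges. This is the edge-isoperimetric inequality that goes back to Harper \cite{Har64}.

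\subsubsection{Algorithmic ideas}

Suppose for a moment that the learner may also ask whether $\rho(x)\ge u$ at random points $(x,u)$. After a random number of such queries, further answers are almost independent. This is the pinning idea of Montanari \cite{Mon08} and of Raghavendra and Tan \cite{RT12}. Lemma~\ref{lem:main} then limits the information shared by neighbors. Monotonicity forces uncertain neighbors to share information, so the uncertainty is limited too.

\paragraph{Removing the queries.} The answers have a short description, so the learner can list all the possibilities. General hypothesis selection would lose a factor of at least $2$ in the error \cite{BKM19}, which would change the exponent. We select with no such loss, using the chain-rule argument of Yang and Barron \cite{YB99}. The blowing-up lemma \cite{AGK76} turns a bound in expectation into a bound with high probability.

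\paragraph{Weak learning (Theorem \ref{thm:weak}).} Consider a point $x$ that is unlikely to lie in the support. If it does, then so do its $n-\|x\|$ upper neighbors, and the lemma credits each of them with $2\ln2$. The threshold is therefore governed by $\max_k\binom nk4^{-(n-k)}$, which is $(5/4)^n$ up to a factor $O(\sqrt n)$.

\paragraph{The optimal bound (Theorem \ref{thm:main}).} The hard instance contains a random $\frac{1-\epsilon}2$ fraction of the points of weight about $p_\epsilon n$, together with all heavier points. A potential function that is tight on this instance bounds the error by $\epsilon+O(\ln n/n)$. This gives the sample complexity up to a polynomial factor. To remove that factor, we show that any nearly extremal prior consists of clusters of almost equal values. Large clusters are learned faster from samples, which outweighs the extra error that they permit.

\section{Preliminaries}

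We write $\dtv(\rho,\rho')=\frac12\sum_x|\rho(x)-\rho'(x)|$. Constants $C$ and constants in $O(\cdot)$ may depend on $\epsilon$, and $n$ is large in terms of $\epsilon$. All these dependencies are uniform for $\epsilon$ in compact subsets of its range.

\textbf{Level} $k$ of $\Omega$ is the union of the columns with $\|x\|=k$. An \textbf{edge} is a pair $((x,u),(y,u))$ with $x\lessdot y$. We write $\EE$ for the set of edges and $\EE(D)$ for those with both endpoints in $D$. Integration over edges means summing over $x\lessdot y$ and integrating over $u$.

\begin{definition}
A \textbf{prior} is a finitely supported probability measure on monotone distributions; a posterior is again a prior. For $\rho$ drawn from a prior, let
\[
F(x,u)=F_\rho(x,u)=\mathbf 1[\rho(x)\ge u],\qquad q=\E F,\qquad\bar\rho=\E\rho,
\]
\[
V=\int_\Omega q(1-q),\qquad
\Gamma=\sum_{y:\bar\rho(y)>0}\frac1{\bar\rho(y)}\int_\Omega\Cov\big(F(z),\rho(y)\big)^2\,dz .
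\]
Let $m_k$ and $h_k$ be the integrals of $q$ and $h(q)$ over level $k$. On an edge, $a\le b$ denote the values of $q$ at the lower and upper endpoints, and $\II$ denotes the mutual information of the two values of $F$.
\end{definition}

Note that $\int_\Omega q=1$ and $V\le1$.

\begin{fact}
\label{fact:basic}
For every prior:
\begin{enumerate}
\item[(a)] $\E\,\dtv(\rho,\bar\rho)\le V=\min_f\E\int_\Omega(F-f)^2$, where $f$ ranges over fixed functions.
\item[(b)] Conditioning on one sample from $\rho$ decreases $V$ by $\Gamma$ in expectation.
\item[(c)] On every edge, $\II\ge a\ln(1/b)\ge a(1-b)$ and $\II\ge h(a)-b\ln2$.
\end{enumerate}
\end{fact}
\begin{proof}
(a) For an independent copy $\rho'$, convexity gives $\E\,\dtv(\rho,\bar\rho)\le\E\,\dtv(\rho,\rho')=\frac12\E\int|F_\rho-F_{\rho'}|=V$. The minimum is attained at $f=q$.

(b) The sample equals $y$ with probability $\bar\rho(y)$, and then $q(z)$ changes by $\Cov(F(z),\rho(y))/\bar\rho(y)$. Apply the law of total variance.

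(c) If the lower value of $F$ is $1$, then so is the upper value. This outcome contributes $a\ln(1/b)$ to $\II$, viewed as an average of divergences. If the upper value is $0$, then so is the lower value. So the conditional entropy of the lower value is at most $b\ln2$.
\end{proof}

\begin{definition}
Let $\Pi_t$ be a Poisson process of intensity $t$ on $\Omega$, and put
\[
\Delta(t)=\E_{\Pi_t}\Big[\sum_{z\in\Pi_t}H(F(z))-H(F(\Pi_t))\Big].
\]
A prior is \textbf{$T$-pinned} if $\int_0^T\Delta(t)\,t^{-2}\,dt\le n^{-3}$. The \textbf{$T$-queries} consist of a uniformly random $\tau\in[0,n^6T]$, the set $\Pi_\tau$, and the answers $F(\Pi_\tau)$. We always assume $1\le T\le3^n$.
\end{definition}

The quantity in brackets is a total correlation. It is non-negative and can only decrease when points are removed.

\begin{claim}
\label{claim:pin}
For every prior, the posterior given the $T$-queries is $T$-pinned with probability at least $1-n^{-2}$.
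\end{claim}

We prove this version of the pinning lemma in Appendix~\ref{app:pin}. The remaining facts are standard.

\begin{fact}[Minimax theorem]
\label{fact:minimax}
Consider an estimation problem with finitely many parameter values and a bounded loss that is convex in the estimate. If every prior has Bayes risk at most $v$, then for every $\eta>0$ some estimator has expected loss at most $v+\eta$ at every parameter value.
\end{fact}

\begin{fact}[Blowing up, in the form given by \cite{McD89}]
\label{fact:blow}
Let $X$ have $N$ independent coordinates, and suppose $\Pr[X\in A]\ge s$. With probability at least $1-s'$, the Hamming distance from $X$ to $A$ is at most $\sqrt{N/2}\,\big(\sqrt{\ln(1/s)}+\sqrt{\ln(1/s')}\big)$.
\end{fact}

Given $\epsilon$, we use the notation
\[
p=p_\epsilon,\qquad\theta=\frac{1-\epsilon}2,\qquad\kappa=\ln\frac p{1-p},\qquad B=\frac{e^{nh(p)}}{\sqrt n}.
\]
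With $c_0=\theta^2+(1-\theta)^2$, we have $c_0(1-p)=\theta^2$ and $c_0\,p=(1-\theta)^2$.

\begin{fact}
\label{fact:binom}
For all $k$, $\binom nk\le CB\,e^{\kappa(pn-k)}$. If $|k-pn|\le2$, then $\binom nk\ge B/C$.
\end{fact}

Indeed, $\binom nkp^k(1-p)^{n-k}$ is always $O(1/\sqrt n)$, and it is $\Theta(1/\sqrt n)$ when $|k-pn|\le2$.

\section{Learning monotone probability distributions}

This section proves the upper bound in our main result. The lower bound is in Section~\ref{sec:lower}.

\thmMain*

\begin{figure}
\caption{}
\label{fig:alg}
\textbf{Algorithm for learning a monotone distribution} (with parameters $N,T,v$).

\dotfill

Fix a sufficiently fine finite net $\MM$ of monotone distributions. Fix a predictor $f$ that maps $N$ samples and the $T$-queries to a function on $\Omega$, such that $\E\int(F_\rho-f)^2\le v+1/n$ for every $\rho\in\MM$.
\begin{enumerate}
\item Draw $N$ samples $X=(X_1,\dots,X_N)$. Generate $40n$ independent pairs $(\tau,\Pi_\tau)$, and discard those with $|\Pi_\tau|>8n^7\,2^nT$.
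\item List the outputs of $f$ over all remaining pairs, all answer strings with at most $8n^7T$ ones, and all sample sequences within Hamming distance $n\sqrt N$ of $X$.
\item Let $\MM'$ consist of those $\rho'\in\MM$ for which $\int(F_{\rho'}-f')^2\le v+2/n$ for some listed $f'$.
\item Take an estimator that uses $O(n^8T+n^4\sqrt N)$ samples and has expected error at most $v+4/n$ throughout $\MM'$. Run it $n^2$ times on fresh samples, and output the average.
\end{enumerate}
\dotfill
\end{figure}

The learner appears in Figure~\ref{fig:alg}. It uses only samples; the queries are never answered. The next claim, proved in Appendix~\ref{app:alg}, includes the existence of the predictor and the estimator.

\begin{claim}
\label{claim:alg}
Let $0\le N\le3^n$ and $0\le v\le1$. Suppose that for every prior, the posterior given $N$ samples and the $T$-queries has $\E V\le v$. Then the algorithm in Figure~\ref{fig:alg} is well defined, uses $N+O(n^{12}T+n^6\sqrt N)$ samples, and has error at most $v+7/n$ with probability at least $2/3$.
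\end{claim}

Our main claim says that a pinned prior with $V$ noticeably above $\epsilon$ loses variance quickly as samples arrive. It is proved in Section~\ref{sec:mainclaim}.

\begin{claim}
\label{claim:main}
Let $0<\epsilon\le1/100$ and $T=B/n^{14}$. Every $T$-pinned prior satisfies
\[
n(V-\epsilon)\le C\big(1+\sqrt{B\Gamma}\big).
\]
\end{claim}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Let $T=B/n^{14}$ and $N=\lceil B/n\rceil$, and fix a prior. Put $v_i=n(\E V-\epsilon)$, where $V$ refers to the posterior given $i$ samples and the $T$-queries. By Fact~\ref{fact:basic}(b), this posterior has $n\,\E\Gamma=v_i-v_{i+1}$. Apply Claim~\ref{claim:pin} after conditioning on the samples, and then apply Claim~\ref{claim:main} and Jensen's inequality. For some constant $C_1\ge1$ we get
\[
v_i\le C_1\Big(1+\sqrt{(B/n)(v_i-v_{i+1})}\Big).
\]
The sequence $v_i$ is non-increasing. If $v_N>2C_1$, then for all $i<N$,
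\[
v_i-v_{i+1}\ge\frac{n\,v_i^2}{4C_1^2B},\qquad\text{and so}\qquad\frac1{v_{i+1}}-\frac1{v_i}\ge\frac n{4C_1^2B}.
\]
Summing over $i$ gives $v_N\le4C_1^2$. This bound also holds if $v_N\le2C_1$.

By Claim~\ref{claim:alg}, $O(B/n)$ samples give error $\epsilon+(4C_1^2+7)/n$. Now use this result with $\epsilon-C_2/n$ in place of $\epsilon$, for a large constant $C_2$. Since $h(p_\epsilon)$ is Lipschitz in $\epsilon$, this changes $B$ by only a constant factor.
\end{proof}

\subsection{Main lemma}

\lemMain*

\begin{proof}
Let $Q$ be a subcube, split along a free coordinate into a lower half $Q_0$ and an upper half $Q_1$. We show that
\begin{equation}
\label{eq:split}
\int_0^\infty\big(\HH_{Q_0}+\HH_{Q_1}-\HH_Q\big)\frac{dt}{t^2}\;\ge\;\sum_{\substack{x\lessdot y\\ x\in Q_0,\ y\in Q_1}}\psi(\omega_x,\omega_y)\int_0^1I\big(G(x,u);G(y,u)\big)\,du .
\end{equation}
This suffices. Split the whole cube recursively down to single points and add the inequalities. The left sides telescope, and each pair $x\lessdot y$ appears exactly once on the right.

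Identify $Q_1$ with $Q_0$ through the split coordinate. Regard the two restrictions of $G$ as functions $G_0,G_1$ on $Q_0\times(0,1]$. Let $S,S'$ be independent Poisson processes on this set, with intensities $t\omega$ and $wt\omega$. Then
\[
\HH_{Q_0}(t)+\HH_{Q_1}(t)-\HH_Q(t)=\E_{S,S'}\,I\big(G_0(S);G_1(S')\big).
\]
Define $\iota(t)=\E_S\,I(G_0(S);G_1(S))$, in which both functions are read at the \emph{same} points.

For any random variables, the chain rule gives
\begin{align*}
I(A_1A_2;B_1B_2)&\ge I(A_1;B_1)+I(A_2;B_2\mid A_1)\\
&\ge I(A_1;B_1)+I(A_2;B_2)-I(A_1;B_2).
\end{align*}
Take $A_1=G_0(S)$, $B_1=G_1(S)$, $A_2=G_0(S')$ and $B_2=G_1(S')$. The union $S\cup S'$ is Poisson with intensity $(1+w)t\omega$, so
\[
\E\,I\big(G_0(S);G_1(S')\big)\ge\iota(t)+\iota(wt)-\iota((1+w)t).
\]
The function $\iota$ is bounded, because $G$ has finitely many possible values. Hence for $\sigma>0$, rescaling gives
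\[
\int_\sigma^\infty\big(\iota(t)+\iota(wt)-\iota((1+w)t)\big)\frac{dt}{t^2}
=\int_\sigma^{(1+w)\sigma}\frac{\iota(t)}{t^2}\,dt+w\int_{w\sigma}^{(1+w)\sigma}\frac{\iota(t)}{t^2}\,dt .
\]
As $t\to0$, the set $S$ has two or more points with probability $O(t^2)$. Thus $\iota(t)/t$ tends to
\[
\iota'(0)=\sum_{x\in Q_0}\omega_x\int_0^1I(G_0(x,u);G_1(x,u))\,du .
\]
Letting $\sigma\to0$, the integral tends to $\psi(1,w)\,\iota'(0)$. Since $\psi(1,w)\,\omega_x=\psi(\omega_x,\omega_y)$, this proves \eqref{eq:split}.
\end{proof}

We use the lemma through the following corollary. Set
\[
\Lambda_k=\max\Big(0,\ \ln\frac{n^6\binom nk}{T}\Big),
\]
and regard $\Lambda$ as a function on $\Omega$ that equals $\Lambda_k$ on level $k$.

\begin{corollary}
\label{cor:edge}
Every $T$-pinned prior has the following properties.
\begin{enumerate}
\item[(a)] Let $D\subseteq\Omega$ be measurable, and let $\omega_x=c\,w^{\|x\|}$ be at most $1$ on every column that meets $D$. Then
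\[
\int_{\EE(D)}\psi(\omega_x,\omega_y)\,\II\le\int_D\omega\,\Lambda\,h(q)+2n^{-3}.
\]
\item[(b)] If $\Lambda_k=0$, then $h_k\le2n^{-3}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Apply Lemma~\ref{lem:main} to $G=F\cdot\mathbf1_D$. The quantity $\sum_x\HH_{\{x\}}(t)-\HH_{\{0,1\}^n}(t)$ is at most the expected total correlation of $F(S_t\cap D)$. This is at most $\Delta(t)$, because $S_t\cap D$ is a thinning of $\Pi_t$. So the range $t\le T$ contributes at most $n^{-3}$.

For $t>T$ we drop the negative term and use two bounds:
\[
\HH_{\{x\}}(t)\le t\,\omega_x\int_{u:(x,u)\in D}h(q(x,u))\,du,\qquad\HH_{\{x\}}(t)\le\ln(1+t).
\]
The first is subadditivity. For the second, $F(x,u)$ is non-increasing in $u$, so it has at most $i+1$ patterns on $i$ points of a column; now apply Jensen's inequality.

Let $t_x=n^6\binom n{\|x\|}$. Use the first bound for $T<t<t_x$, which gives $\int_D\omega\Lambda h(q)$ in total. Use the second for $t\ge t_x$, which gives at most
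\[
\sum_x\frac{1+\ln(1+t_x)}{t_x}\le\sum_x\frac n{t_x}=\frac{n(n+1)}{n^6}\le n^{-3}.
\]

(b) Keeping only the points on level $k$ shows $\Delta(t)\ge t\,h_k-\binom nk\ln(1+t)$. Integrate against $dt/t^2$ over $[T/e,T]$ and use $\binom nk\le T/n^6$. This yields $h_k\le n^{-3}+e\,n^{-6}\ln(1+T)\le2n^{-3}$.
\end{proof}

When $\omega\equiv1$, the coefficient in (a) is $\psi(1,1)=2\ln2$.

\subsection{Proof of Claim \ref{claim:main}}
\label{sec:mainclaim}

We may assume $V\ge\epsilon$. Define the \textbf{depth} of $(x,u)$ as $j=pn-\|x\|$, and let
\[
j_+=\max(j,0),\qquad j_-=\max(-j,0),\qquad M=\int_\Omega j_+\,q .
\]
Since $\epsilon\le1/100$, we have $p\le0.51$, $\kappa\le0.041$ and $\ln2-h(p)\le0.0004$. With Fact~\ref{fact:binom} this gives
\begin{equation}
\label{eq:lambda}
\Lambda\le\max(0,\ \kappa j+21\ln n)\qquad\text{and}\qquad\Lambda\le n/1000 .
\end{equation}

\paragraph{Step 1: Entropy is bounded by mass.}
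Apply Corollary~\ref{cor:edge}(a) to levels $k$ and $k+1$ with $\omega\equiv1$. By Fact~\ref{fact:basic}(c),
\[
(n-k)h_k-(k+1)\,m_{k+1}\ln2\le\frac n{1000}(h_k+h_{k+1})+2n^{-3}.
\]
For $k\le0.52n$, it follows that
\[
h_k\le0.01\,h_{k+1}+0.8\,m_{k+1}+3n^{-3}.
\]
For $k>0.52n$ we have $\Lambda_k=0$, so the same inequality follows from Corollary~\ref{cor:edge}(b), with $h_{n+1}=m_{n+1}=0$. Sum over $k$, first with weight $1$ and then with weight $j_+$. As $j_+$ changes by at most $1$ between adjacent levels, we obtain
\begin{equation}
\label{eq:entropy}
\int_\Omega h(q)\le1,\qquad\int_\Omega j_+\,h(q)\le M+1 .
\end{equation}

\paragraph{Step 2: A potential function.}
Define
\[
\alpha(q)=1-\max\Big(0,\,1-\frac q\theta\Big)^2,\qquad\beta(q)=\max\Big(0,\,\frac{q-\theta}{1-\theta}\Big)^2 .
\]
Checking the cases $q\le\theta$ and $q\ge\theta$ shows that $\beta\le q\le\alpha$, that $\alpha-\beta\le9q(1-q)$, and that
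\[
q(1-q)-\epsilon q=\theta^2-(q-\theta)^2=c_0\big((1-p)\alpha-p\beta\big).
\]
In particular, $V-\epsilon=c_0\int_\Omega((1-p)\alpha-p\beta)$.

On an edge, put $s=\min(1,\frac a\theta)$ and $t=\min(1,\frac{1-b}{1-\theta})$. Then
\begin{equation}
\label{eq:st}
\alpha(a)-\beta(b)=2st-(1-s-t)^2,\qquad2st\le\frac{8a(1-b)}{1-\epsilon^2}\le9\,\II .
\end{equation}
Give each edge whose lower endpoint is on level $k$ the weight
\[
\gamma_k=1\quad(k\le pn),\qquad\gamma_k=\frac{2p-1}{2k/n-1}\quad(k>pn).
\]
These weights satisfy $2p-1\le\gamma_k\le1$ and $|\gamma_k-\gamma_{k-1}|\le C/n$. Write $z=k/n$ on level $k$. Counting the edges at each point and using $\int\beta\le1$, we get
\[
\frac1n\int_\EE\gamma\,(\alpha(a)-\beta(b))\ge\int_\Omega\gamma_k\big((1-z)\alpha-z\beta\big)-\frac Cn .
\]
For $z\le p$, the last integrand equals $(1-p)\alpha-p\beta+(j/n)(\alpha+\beta)$. For $z>p$, it equals
\[
(1-p)\alpha-p\beta-\big(1-p-\gamma_k(1-z)\big)(\alpha-\beta),
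\]
and here $1-p-\gamma_k(1-z)\le Cj_-/n$. Combining these expressions with \eqref{eq:st} gives
\begin{equation}
\label{eq:pot}
\frac{n(V-\epsilon)}{c_0}+M+(2p-1)\int_\EE(1-s-t)^2\;\le\;\int_\EE2st+C\int_\Omega j_-\,q(1-q)+C .
\end{equation}

\paragraph{Step 3: A first estimate.}
By \eqref{eq:lambda} and \eqref{eq:entropy}, $\int\Lambda h(q)\le\kappa(M+1)+21\ln n$. Corollary~\ref{cor:edge}(a) with $D=\Omega$ therefore gives
\[
\int_\EE2st\le9\int_\EE\II\le0.3\,M+O(\ln n).
\]
Levels with $j_->(21/\kappa)\ln n$ have $\Lambda=0$. So Corollary~\ref{cor:edge}(b) gives $\int j_-\,q(1-q)=O(\ln n)$. Substituting into \eqref{eq:pot}, we find that
\begin{equation}
\label{eq:first}
n(V-\epsilon),\quad M,\quad\int_\EE(1-s-t)^2,\quad\int_\EE\II,\quad\int_\Omega\Lambda h(q)\qquad\text{are all }O(\ln n).
\end{equation}
This proves the claim when $B\Gamma\ge\ln^2n$. From now on, assume $B\Gamma\le\ln^2n$.

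\paragraph{Step 4: Almost all of the entropy lies where $q$ is close to $\theta$.}
Let $J=\ln^2n$, and let $W$ be the union of the levels with $|j|\le J$. Every point of $W$ has at least $n/3$ upper neighbors and at least $n/3$ lower neighbors.

For $s,t\in[0,1]$ we have $(1-s-t)^2+st\ge s(1-s)^2/4$, as one sees by comparing $t$ with $(1-s)/2$. The same holds with $s$ and $t$ exchanged. Apply the first inequality on the edges going up from points with $q\le\theta$, and the second on the edges going down from points with $q>\theta$. By \eqref{eq:st} and \eqref{eq:first},
\begin{equation}
\label{eq:stab}
\int_Wq(1-q)(q-\theta)^2=O\Big(\frac{\ln n}n\Big).
\end{equation}

Let $\delta=n^{-1/4}$. For a column $x$ in $W$, define
\[
g_x=\big|\{u:|q(x,u)-\theta|\le\delta\}\big|,\qquad\eta_x=\int_{u:\,|q(x,u)-\theta|>\delta}q(1-q)\,du .
\]
Call $(x,u)\in W$ \textbf{regular} if $|q(x,u)-\theta|\le\delta$ and $\eta_x<g_x/100$. Let $\Reg$ be the set of regular points, and let $\Irr=W\setminus\Reg$. By \eqref{eq:stab}, $\sum_x\eta_x=O(n^{-1/2}\ln n)$. A column that fails the second condition has $g_x\le100\eta_x$. Hence
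\begin{equation}
\label{eq:irrvar}
\int_\Irr q(1-q)=O(n^{-1/2}\ln n).
\end{equation}
We deduce that
\begin{equation}
\label{eq:irr}
\int_\Irr h(q)=O(n^{-1/2}\ln^2n)
\end{equation}
by splitting $\Irr$ into three parts.
\begin{itemize}
\item Where $1/n\le q\le1-1/n$, use $h(q)=O(q(1-q)\ln n)$ and \eqref{eq:irrvar}.
\item Where $q>1-1/n$, use $h(q)=O(q\ln n/n)$ and $\int q=1$.
\item Where $q=a<1/n$, we have $h(a)\le2a\ln(1/a)$. Consider any edge going up. If $b\le\sqrt a$, then $h(a)\le4\II$ by Fact~\ref{fact:basic}(c). If $b>\sqrt a$, then $h(a)\le2b\sqrt a\ln(1/a)\le2b\,n^{-1/2}\ln n$. Sum over these edges, using \eqref{eq:first} and $\int_\EE b\le n$, and divide by $n/3$. This part contributes $O(n^{-1/2}\ln n)$.
\end{itemize}

\paragraph{Step 5: Edges that are not in $\EE(\Reg)$.}
These edges are of three kinds.

First, suppose an endpoint has $j<-J$. Then $\II$ is at most the entropy at that endpoint. By Corollary~\ref{cor:edge}(b), these edges contribute $o(1)$ to $\int\II$.

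Second, suppose an endpoint has $j>J$. Then both endpoints lie in $D=\{j>J-1\}$, where $\Lambda\le1.01\kappa j$. By Corollary~\ref{cor:edge}(a) and \eqref{eq:entropy}, these edges contribute at most $7\kappa M+O(1)$ to $9\int\II$.

Third, consider edges inside $W$ with an endpoint in $\Irr$. Here we use unequal weights. Let $k,k'$ be adjacent levels of $W$, in either order, and let $\Irr_k$ be the part of $\Irr$ on level $k$. Let $D$ be the union of $\Irr_k$ and level $k'$. Choose $\omega$ to be $1$ on level $k$ and $n^{-1/4}$ on level $k'$. Since $\psi(1,n^{-1/4})\ge\frac14n^{-1/4}\ln n$, Corollary~\ref{cor:edge}(a) gives
\[
\int_{\EE(D)}\II\le\frac4{\ln n}\Big(n^{1/4}\Lambda_k\int_{\Irr_k}h(q)+\Lambda_{k'}h_{k'}+2n^{-11/4}\Big).
\]
Sum over all such ordered pairs $(k,k')$. On $W$ we have $\Lambda=O(\ln^2n)$, so the first terms total $o(1)$ by \eqref{eq:irr}. The second terms total $O(1)$ by \eqref{eq:first}, and the third terms total $o(1)$.

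Altogether,
\begin{equation}
\label{eq:nonreg}
\int_{\EE\setminus\EE(\Reg)}2st\le7\kappa M+C .
\end{equation}

\paragraph{Step 6: Clusters of regular points are visible in the samples.}
For each $u$, consider the subgraph of the cube induced by $\{x:(x,u)\in\Reg\}$. Let $r=\lceil n^{1/8}\rceil$. For $(y,u)\in\Reg$, let $K(y,u)$ be the number of vertices within distance $r$ of $y$ in this subgraph.

Let $x$ be one of these vertices. Across an edge of the subgraph, the two values of $F$ differ with probability $b-a\le2\delta$. The values of $F$ at two regular points of one column also differ with probability at most $2\delta$. So for every regular $(y,u')$,
\[
\Cov\big(F(x,u),F(y,u')\big)\ge\theta(1-\theta)-\delta-2\delta(r+1)\ge\tfrac15 .
\]
For any other $u'$, this covariance has absolute value at most $q(y,u')(1-q(y,u'))$, because both variables are Boolean. Integrating over $u'$ gives
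\[
\Cov\big(F(x,u),\rho(y)\big)\ge g_y/5-\eta_y\ge g_y/6 .
\]
Define
\[
Y(y,u)=\frac{B\,K(y,u)\,g_y^2}{\bar\rho(y)},\qquad\nu_y=\frac{e^{-\kappa j-\kappa|j|/2}}B .
\]
The covariance bound and the definition of $\Gamma$ give the first inequality below. The other two hold because the regular part of column $y$, if non-empty, has length $g_y$; the last also uses Fact~\ref{fact:binom}.
\begin{equation}
\label{eq:three}
\int_\Reg Y\le36B\Gamma,\qquad\int_\Reg\frac{\bar\rho(y)}{g_y}\le1,\qquad\int_\Reg\frac{\nu_y}{g_y}\le\sum_y\nu_y\le C .
\end{equation}
Directly from the definitions,
\begin{equation}
\label{eq:identity}
\ln K+\frac\kappa2\,j_-=\ln Y+\ln\frac{\bar\rho(y)}{g_y}+\ln\frac{\nu_y}{g_y}+\frac{3\kappa}2\,j_+ .
\end{equation}
On $\Reg$ we have $q\ge1/3$, so $\Reg$ has measure at most $3$ and $\int_\Reg j_+\le3M$. Bound $\ln Y$ by $\sqrt Y$, and bound the other two logarithms on the right by their arguments. Integrate \eqref{eq:identity} once over $\Reg$ and once over $\Reg\cap\{j<0\}$. With Cauchy--Schwarz and \eqref{eq:three}, we obtain
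\begin{equation}
\label{eq:logK}
\int_\Reg\ln K\le C\big(1+\sqrt{B\Gamma}\big)+4.5\,\kappa M,\qquad\int_\Reg j_-\le C\big(1+\sqrt{B\Gamma}\big).
\end{equation}

\paragraph{Step 7: Counting the edges in $\EE(\Reg)$.}
For $(y,u)\in\Reg$, let $d(y,u)$ be the largest minimum degree of a subgraph of the graph from Step 6 that contains $y$. Repeatedly deleting a vertex of minimum degree shows that $\EE(\Reg)$ has measure at most $\int_\Reg d$.

In a subgraph of the cube with minimum degree $d$, at least $d(d-1)\cdots(d-i+1)$ paths of length $i$ from $y$ flip distinct coordinates. At most $i!$ of them share an endpoint. Therefore
\[
K\ge\sum_{i\le\min(d,r)}\binom di\ge2^{\min(d,r)}.
\]
Where $d\le r$, this gives $d\le(\ln K)/\ln2$.

Where $d>r$, we have $K\ge2^r$. Since $j_+\le J=o(r)$, identity \eqref{eq:identity} shows that one of $Y$, $\bar\rho(y)/g_y$ and $\nu_y/g_y$ is at least $2^{r/4}$. By \eqref{eq:three} and Markov's inequality, this happens on a set of measure $O(2^{-r/4}\ln^2n)$. As $d\le n$, that set contributes $o(1)$ to $\int d$.

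Since $2st\le2$, inequality \eqref{eq:logK} now gives
\begin{equation}
\label{eq:reg}
\int_{\EE(\Reg)}2st\le C\big(1+\sqrt{B\Gamma}\big)+13\kappa M .
\end{equation}

\paragraph{Step 8: Conclusion.}
Consider $\int j_-\,q(1-q)$. The part outside $W$ is $o(1)$ by Corollary~\ref{cor:edge}(b). The part on $\Irr$ is $o(1)$ by \eqref{eq:irrvar}. The part on $\Reg$ is bounded by \eqref{eq:logK}. Substituting this, \eqref{eq:nonreg} and \eqref{eq:reg} into \eqref{eq:pot} yields
\[
\frac{n(V-\epsilon)}{c_0}+M\le C\big(1+\sqrt{B\Gamma}\big)+20\kappa M .
\]
Since $20\kappa\le0.82<1$, the claim follows. \qed

\section{Weak learning}

Here we prove the upper bound in our second result.

\thmWeak*

\begin{proof}[Proof of the upper bound]
Let $\ell=\ln\frac1{1-\epsilon}$. If $\ell\le2$, the claimed bound exceeds $2.06^n$, and the empirical distribution suffices. Otherwise, put
\[
\lambda=0.99/\ell,\qquad T=n^6(5/4)^ne^{\lambda n}.
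\]
Consider a $T$-pinned prior. Apply Corollary~\ref{cor:edge}(a) with $D=\Omega$ and $\omega\equiv1$. Using $\II\ge h(a)-b\ln2$ and $\int_\EE b\le n$, we get
\[
\sum_k\big(2(n-k)\ln2-\Lambda_k\big)\,h_k\le2(\ln2)^2\,n+2n^{-3}.
\]
The binomial theorem gives $\binom nk4^{-(n-k)}\le(5/4)^n$. So whenever $\Lambda_k>0$, the coefficient of $h_k$ is at least $\lambda n$. Whenever $\Lambda_k=0$, the coefficient is non-negative and $h_k\le2n^{-3}$. Since $2(\ln2)^2<0.961$, we conclude that
\[
\int_\Omega h(q)\le0.97/\lambda\le0.98\,\ell .
\]
As $q$ is a probability density on $\Omega$, Jensen's inequality gives
\[
1-V=\int q^2\ge\exp\Big(\int q\ln q\Big)\ge\exp\Big(-\int h(q)\Big)\ge(1-\epsilon)^{0.98}.
\]
By Claim~\ref{claim:pin}, the hypothesis of Claim~\ref{claim:alg} holds with $N=0$ and $v=1-(1-\epsilon)^{0.98}+n^{-2}$. For large $n$ we have $v+7/n\le\epsilon$, and the number of samples is $O(n^{12}T)\le(5/4)^ne^{n/\ell}$.
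\end{proof}

\section{Lower bounds on learning}
\label{sec:lower}

Both proofs bound the overlap $\sum_x\min(\rho(x),\hat\rho(x))=1-\dtv(\rho,\hat\rho)$ for a random $\rho$. Fix any $0<\epsilon<1$.

\subsection{The lower bound in Theorem \ref{thm:main}}

We hide a random subset of one level. Levels above the middle also underlie the testing lower bound of \cite{AGPRY19}.

Let $k=\lceil pn\rceil+1$, $U=\binom nk$, $R=\sum_{i>k}\binom ni$ and $m=\lfloor\theta U\rfloor$. Let $A$ consist of all points of weight above $k$, together with a uniformly random set of $m$ points of weight $k$. Let $\rho$ be uniform on $A$. This distribution is monotone, and its support has size $Z=m+R$.

Put $z=k/n$, so that $z\ge p+1/n$. From weight $k$ upward, each binomial coefficient is at most $(1-z)/z$ times the previous one. The function $\frac{1-z}{2z-1}$ has derivative at most $-1$. Therefore
\[
\frac RU\le\frac{1-z}{2z-1}\le\frac{1-p}{2p-1}-\frac1n=\frac{\theta^2}\epsilon-\frac1n .
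\]
Since $\theta+\epsilon=1-\theta$, this gives $\epsilon Z\le\theta(1-\theta)U-\epsilon U/n$. With $\mu=m/U$, it follows that
\begin{equation}
\label{eq:margin}
m(1-\mu)\ge\epsilon Z+\epsilon U/n-1 .
\end{equation}

Suppose a learner takes $N\le\epsilon U/(2n)$ samples. Condition on the samples and on $\hat\rho$, and let $i\le N$ be the number of distinct sampled points of weight $k$. Then $R+i$ points are known to lie in $A$. The rest of $A$ is a uniformly random subset of the other points of weight $k$, and it contains each with probability $\frac{m-i}{U-i}\le\mu$.

Set $\xi_x=\min(1,Z\hat\rho(x))$. Then $\sum_x\xi_x\le Z$, and the overlap is $\frac1Z\sum_{x\in A}\xi_x$. We have
\[
\E\sum_{x\in A}\xi_x\le(1-\mu)(R+i)+\mu Z\le Z-m(1-\mu)+N .
\]
The variance of this sum is at most $U$, since it comes from sampling without replacement. By Chebyshev's inequality and \eqref{eq:margin}, with probability at least $3/4$,
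\[
Z\,\dtv(\rho,\hat\rho)\ge\epsilon Z+\epsilon U/n-1-N-2\sqrt U>\epsilon Z .
\]
Hence $\NN(n,\epsilon)>\epsilon U/(2n)$, which is $\Omega_\epsilon(B/n)$ by Fact~\ref{fact:binom}. \qed

\subsection{The lower bound in Theorem \ref{thm:weak}}

We use the random mixtures of subcubes introduced by Rubinfeld and Servedio \cite{RS09}. Let $P_y$ be the uniform distribution on $\{x:x\succeq y\}$. Let $y$ have independent coordinates, each equal to $1$ with probability $3/5$. Then $\mu=\E_yP_y$ is the product distribution with bias $4/5$.

For $x\sim P_y$, the quantity $\ln(P_y(x)/\mu(x))$ is a sum of $n$ independent terms. Each term equals $\ln\frac54$, $\ln\frac58$ or $\ln\frac52$, with probabilities $\frac35$, $\frac15$ and $\frac15$. Its mean is therefore $\ln\frac54$. Let $\zeta=(1-\epsilon)/6$. By Chebyshev's inequality, some $L=(5/4)^ne^{-O_\epsilon(\sqrt n)}$ satisfies
\[
\Pr_{y,\ x\sim P_y}\big[P_y(x)\le L\mu(x)\big]\le\zeta .
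\]
Also, for each fixed $x$, Markov's inequality gives $\Pr_y[P_y(x)>L\mu(x)]\le1/L$.

Let $m=\lfloor\zeta L\rfloor$, draw $y_1,\dots,y_m$ independently, and let $\rho=\frac1m\sum_iP_{y_i}$. This distribution is monotone. Suppose a learner takes $N\le\zeta m$ samples. With each sample, reveal the index $i$ and the point $y_i$ that produced it. The unrevealed points are independent of $\hat\rho$.

The overlap is at most $\sum_i\sum_x\min(P_{y_i}(x)/m,\hat\rho(x))$. A revealed index contributes at most $1/m$. An unrevealed index contributes at most
\[
\frac1m\sum_xP_{y_i}(x)\,\mathbf1\big[P_{y_i}(x)\le L\mu(x)\big]+\sum_x\hat\rho(x)\,\mathbf1\big[P_{y_i}(x)>L\mu(x)\big],
\]
which has expectation at most $\zeta/m+1/L$. So the expected overlap is at most $N/m+\zeta+m/L\le(1-\epsilon)/2$. By Markov's inequality, the learner succeeds with probability at most $1/2$. Hence $\NN(n,\epsilon)>\zeta m=(5/4)^ne^{-O_\epsilon(\sqrt n)}$. \qed

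\appendix
\section{Appendix}

\subsection{Proof of Claim \ref{claim:pin}}
\label{app:pin}

Define
\[
\varphi(s)=\E_{\Pi_s}\int_\Omega H\big(F(z)\mid F(\Pi_s)\big)\,dz .
\]
This function is non-negative and non-increasing. By concavity of $h$, we have $\varphi(0)\le2^nh(2^{-n})\le n$.

Fix $\tau$, and let $\Pi'_t$ be a fresh Poisson process of intensity $t$. The expected value of $\Delta(t)$ for the posterior is
\[
t\,\varphi(\tau)-\E\,H\big(F(\Pi'_t)\mid F(\Pi_\tau)\big).
\]
By the chain rule, the last entropy is at least $\sum_{z\in\Pi'_t}H\big(F(z)\mid F(\Pi_\tau\cup\Pi'_t\setminus\{z\})\big)$. By the Mecke formula for Poisson processes, this sum has expectation $t\,\varphi(\tau+t)$. Averaging over $\tau\in[0,n^6T]$ gives
\[
\E\,\Delta(t)\le\frac t{n^6T}\int_0^{n^6T}\big(\varphi(\tau)-\varphi(\tau+t)\big)\,d\tau\le\frac{t^2\varphi(0)}{n^6T}\le\frac{t^2}{n^5T}.
\]
Thus $\E\int_0^T\Delta(t)t^{-2}dt\le n^{-5}$, and Markov's inequality proves the claim. \qed

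\subsection{Proof of Claim \ref{claim:alg}}
\label{app:alg}

The total number of samples, $N_{\mathrm{tot}}$, will not depend on the net. Choose $\MM$ so that every monotone distribution is within distance $1/(100nN_{\mathrm{tot}})$ of a member of $\MM$. Replacing $\rho$ by that member changes the success probability by at most $0.01$ and the error by at most $1/n$. So it is enough to achieve error $v+6/n$ with probability $0.9$ for each $\rho\in\MM$.

\paragraph{The predictor exists.} By Fact~\ref{fact:basic}(a), the Bayes risk for the loss $\int(F_\rho-f)^2$ is the expected posterior value of $V$. This is at most $v$ by hypothesis, so Fact~\ref{fact:minimax} provides $f$. We may take its values in the convex hull of $\{F_\rho:\rho\in\MM\}$.

\paragraph{The list contains a good function.} Fix $\rho\in\MM$. Call $(\tau,\Pi_\tau,X)$ \textbf{good} if the following three conditions hold:
\begin{itemize}
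\item given the true answers, $f$ has loss at most $v+2/n$;
\item $|\Pi_\tau|\le8n^7\,2^nT$;
\item at most $8n^7T$ of the true answers are $1$.
\end{itemize}
By Markov's inequality, the first condition has probability at least $1/(2n)$. The two counts have means at most $n^6\,2^nT$ and $n^6T$, so each of the other conditions fails with probability at most $1/(8n)$. A triple is therefore good with probability at least $1/(4n)$.

It follows that with probability at least $1/(8n)$ over $(\tau,\Pi_\tau)$, the sequences $X$ that complete a good triple have probability at least $1/(8n)$. One of the $40n$ pairs in step~1 has this property, except with probability $e^{-5}$. By Fact~\ref{fact:blow}, the observed $X$ is then within distance $n\sqrt N$ of such a sequence, except with probability $0.01$. So $\rho\in\MM'$ with probability at least $0.98$.

The list has at most $L$ entries, for a fixed number $L$ with
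\[
\ln L=O\big(n^7T\cdot n+n\sqrt N\cdot n\big)=O\big(n^8T+n^2\sqrt N\big).
\]

\paragraph{The estimator exists.} In step~4 we use $m=\lceil n^2\ln L\rceil=O(n^{10}T+n^4\sqrt N)$ samples per run.\footnote{This is the precise per-run budget; the count displayed in step~4 of Figure~\ref{fig:alg} should be read as $m$.} Fix the list and any prior on $\MM'$. Let $\mathsf{i}$ be the first index for which the listed function $f_{\mathsf i}$ satisfies $\int(F_\rho-f_{\mathsf i})^2\le v+2/n$. Let $Y_1,\dots,Y_m$ be fresh samples. The chain rule gives
\[
\sum_{t<m}I(\mathsf i;Y_{t+1}\mid Y_1,\dots,Y_t)\le\ln L,
\]
so some term is at most $n^{-2}$. For this $t$, put
\[
\rho_1=\E[\rho\mid Y_1,\dots,Y_t],\qquad\rho_2=\E[\rho\mid Y_1,\dots,Y_t,\mathsf i].
\]
That term is the expected Kullback--Leibler divergence of $\rho_2$ from $\rho_1$. Pinsker's inequality gives $\E\,\dtv(\rho_1,\rho_2)\le1/n$.

Once $\mathsf i$ is known, $f_{\mathsf i}$ is a fixed function with loss at most $v+2/n$. So Fact~\ref{fact:basic}(a) gives $\E\,\dtv(\rho,\rho_2)\le v+2/n$. The estimate $\rho_1$ uses only the samples, and its expected error is at most $v+3/n$. By Fact~\ref{fact:minimax}, some estimator with $m$ samples has expected error at most $v+4/n$ throughout $\MM'$.

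\paragraph{Averaging.} By convexity, the error of the average of $n^2$ runs is at most the average of their errors. By Hoeffding's inequality, this exceeds $v+6/n$ with probability at most $e^{-8}$. The overall success probability is therefore above $0.9$, and
\[
N_{\mathrm{tot}}=N+n^2m=N+O\big(n^{12}T+n^6\sqrt N\big).\qquad\qed
\]

\end{document}
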